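# Critical exponents for mapping class groups of non-orientable surfaces with many cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** On an orientable hyperbolic surface, the number of simple closed geodesics of length at most $L$ grows like $L^{\dim\mathcal{ML}}$. On a non-orientable surface it is $o(L^{\dim\mathcal{ML}})$. We determine the growth exponent up to an additive $o(1)$ when the cusps greatly outnumber the crosscaps. For genus $g$ and $n\ge Cg(\log n)^8$ cusps, this exponent and the critical exponent of the mapping class group are both $3g+2n-6-O((g/n)^{1/4}\log n)$. In particular, no power saving over Mirzakhani's exponent holds uniformly for non-orientable surfaces. The proof closes up the dissipative Rauzy induction into a conservative random walk, and pays for this with a count of weighted one-face maps.

## 1. Introduction

Let $N=N_{g,n}$ be the non-orientable surface with $g\ge1$ crosscaps and $n$ punctures, and let
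$$d=\dim\mathcal{ML}(N)=3g+2n-6 .$$
For an orientable surface, the dimension of $\mathcal{ML}$ is the growth exponent both of simple closed geodesics [Mir] and of mapping class group orbits in Teichmüller space [ABEM]. Several results indicate that $\mathrm{MCG}(N)$ is much smaller than this.

1. Its limit set is the set $\mathcal{PML}^+(N)$ of laminations with no one-sided closed leaf ([EGPS]; see also [Kh1]). This set has measure zero [DN].
2. The moduli space of $N$ has infinite volume [No], [Ge].
3. The number of simple closed geodesics of length at most $L$ is $o(L^d)$ [Ge].
4. On $N_{1,3}$, where $d=3$, the one-sided simple closed geodesics grow with an exponent between $2.430$ and $2.477$ [Ba], [HN], [GMR], [Ma].

Khan [Kh2] studied the Patterson–Sullivan theory of closed non-orientable surfaces, and obtained purely exponential orbit growth in a deformation retract of Teichmüller space. That approach does not evaluate the exponent. The quantity at stake is the critical exponent
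$$\delta=\limsup_{R\to\infty}\frac1R\log\#\{\varphi\in \mathrm{MCG}(N): d_T(o,\varphi o)\le R\},$$
where $d_T$ is the Teichmüller metric. Orientable subsurfaces of $N$ have lamination spaces of dimension at most $d-1$, so counting inside one of them loses at least $1$ in the exponent. Our main result is that, with many cusps, almost nothing is lost.

**Theorem 1.1.** *There is a universal constant $C_0$ such that, if $n\ge2$ and $n\ge C_0\,g(\log n)^8$, then*
$$d-C_0\left(\frac gn\right)^{1/4}\log n\ \le\ \delta\ \le\ d .$$

Fix a finite area hyperbolic metric on $N$ and a simple closed geodesic $\gamma$, one-sided or two-sided. Let $M_\gamma(L)$ count the geodesics of length at most $L$ in the mapping class group orbit of $\gamma$.

**Theorem 1.2.** *Under the same hypothesis,*
$$d-C_0\left(\frac gn\right)^{1/4}\log n\le\liminf_{L\to\infty}\frac{\log M_\gamma(L)}{\log L}\le\limsup_{L\to\infty}\frac{\log M_\gamma(L)}{\log L}\le d .$$

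For example, the exponent on the $n$-punctured projective plane is $2n-3-o(1)$.

**Corollary 1.3.** *Under the same hypothesis, the lower Minkowski dimension of $\mathcal{PML}^+(N)$ is at least $\dim\mathcal{PML}(N)-C_0(g/n)^{1/4}\log n$.*

**Remark.** We prove no positive lower bound for $d-\delta$, and our estimates say nothing about closed surfaces. We expect those to behave differently. Two random perfect matchings of $L$ points form a single cycle with probability of order $L^{-1/2}$, and this heuristic suggests the second part of the following question.

**Question 1.4.** What is the order of $d-\delta$ for fixed $g$ as $n\to\infty$? For closed surfaces, does $d-\delta$ tend to $1/2$ as $g\to\infty$?

### Why we care about the critical exponent

Gendulphe [Ge] conjectured a power law for $M_\gamma(L)$, and Khan [Kh2] asks for an exponent below $d$ for which the orientable counting theorems survive. Any such law leaves open how large the exponent is. To our knowledge, Theorem 1.2 is the first determination of it, up to an additive $o(1)$, along an infinite family of non-orientable surfaces.

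The result also bears on the analogy with discrete groups of infinite covolume. In the related setting of interval exchanges with flips, Skripchenko and Troubetzkoy [ST] proved a dimension drop for each number of intervals. One might expect a single crosscap to force a definite drop, since it already gives almost every lamination a closed leaf. Theorem 1.1 and Corollary 1.3 show that it does not.

### Idea behind the proofs

*Rauzy induction.* We use a version, written in terms of flips, of the induction of Danthony and Nogueira [DN], together with the analogue of Veech's measure [Ve]. This is a random walk that would have full entropy if it never stopped. It loses mass whenever it finds a one-sided closed leaf. It also receives mass from infinity, where a Möbius band is very tall.

*Closing up the induction.* The two fluxes agree exactly, even after the rest of the surface is fixed. We feed the first into the second by changing heights. Raising heights only decreases the Poincaré series, so each change has an explicit cost. An entropy argument in the spirit of Donsker and Varadhan then bounds $d-\delta$ in terms of the flux.

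*Estimating the flux.* A Mellin transform turns the relevant volumes into weights of one-face maps with real labels. We count these using the decomposition into a scheme and a forest from [CMS], [BC]. The power $1/4$ is the usual scale of the labels in such maps; see [CD].

## 2. Preliminaries

We assume the hypothesis of Theorem 1.1 throughout, with $C_0$ large, so that $n$ and $d$ are large. The letter $C$ denotes universal positive constants. Constants in $O(\cdot)$ and $\asymp$ in Sections 2 and 3 may depend on the surface and the other fixed data.

### 2.1. Critical Exponents and Curve Counting

The Teichmüller space of $N$ is a totally geodesic subspace of that of its orientation cover. Choose a pseudo-Anosov element $\psi\in\mathrm{MCG}(N)$ and a point $o$ on its axis $A$. We write $\ell$ for hyperbolic length at $o$. Changing the metric changes lengths of simple closed geodesics by a bounded factor. We use three known results.

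- The axis $A$ is strongly contracting [Min]. Consequently there is $B$ such that, if the closest point projections of $x$ and $y$ to $A$ are at least $B$ apart, then $[x,y]$ passes within $B$ of every point of $A$ between them.
- For a proper action of a non-elementary group with a contracting element, the $\limsup$ defining $\delta$ is a limit [Ya, Theorem B].
- Along a Teichmüller geodesic segment, the length of a simple closed curve is at most a constant times the larger of its lengths at the endpoints [LR].

If $\Gamma$ is a finite filling collection of simple closed curves, then
$$d_T(o,\varphi o)=\log\ell(\varphi\Gamma)+O(1).\tag{2.1}$$
This follows from Kerckhoff's formula [Ke] on the orientation cover. Indeed, on measured laminations, $\sqrt{\mathrm{Ext}_o}$, hyperbolic length, and intersection with the lift of $\Gamma$ are all comparable.

**Proposition 2.1.** *We have*
$$\delta\le\liminf_{L\to\infty}\frac{\log M_\gamma(L)}{\log L}\le\limsup_{L\to\infty}\frac{\log M_\gamma(L)}{\log L}\le d .$$
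*The lower Minkowski dimension of $\mathcal{PML}^+(N)$ is at least $\delta-1$.*

*Proof.* The upper bound follows from [Ge, Theorem 1.1].

Let $H$ be the stabilizer of $\gamma$. The length of $\gamma$ is bounded on geodesics from $o$ to $Ho$, and is a proper function on $A$. By contraction, $Ho$ has bounded projection to $A$. Identify $(A,o)$ with $(\mathbb R,0)$, and fix $k$ so that $\psi^kHo$ projects into $[B,\infty)$ and $\psi^{-k}Ho$ projects into $(-\infty,-B]$.

Among the $\varphi$ with $d_T(o,\varphi o)\le R$, at least half have $\varphi^{-1}o$ projecting to the same closed half-line, say $(-\infty,0]$. For these, consider the curves $\varphi\psi^k\gamma$. They have length $O(\exp R)$ by (2.1). If $\varphi'$ gives the same curve as $\varphi$, then $\varphi'^{-1}\varphi\psi^ko\in\psi^kHo$, so $[o,\varphi\psi^ko]$ passes within $B$ of $\varphi'o$. Each curve therefore arises $O(R)$ times, which proves the lower bound.

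Finally, two-sided curves lie in $\mathcal{ML}^+(N)$ and are integer points in finitely many train track charts. A projective ball of radius $1/L$ contains the directions of only $O(L)$ integer points of size $O(L)$. So at least $L^{\delta-1-o(1)}$ such balls are needed to cover $\mathcal{PML}^+(N)$. ∎

It thus remains only to prove the lower bound in Theorem 1.1.

### 2.2. Triangulations

Fix one puncture and put $m=n-1$. A *triangulation* is a system of disjoint arcs based at this puncture, cutting $N$ into triangles and once-punctured monogons. It has $d+1$ arcs, $m$ monogons, and $V=2g+m-2$ triangles.

A *map of rank $g$* is a graph embedded in a closed surface, orientable or not, with a single complementary disc, first Betti number $g$, and all degrees $1$ or $3$. Triangulations of $N$ up to homeomorphism are dual to non-orientable maps of rank $g$ with $m$ leaves. Sums over maps always carry the weight $1/|\mathrm{Aut}|$.

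A *loop* is an arc with the same triangle on both sides. That triangle closes up to a Möbius band, since otherwise it would enclose a second vertex. Its third side is the *stem*.

Any arc $b$ that is not a loop can be *flipped*. Deleting it leaves either a quadrilateral with sides $a,c,e,f$ in cyclic order, or a punctured bigon with sides $a,c$. In each case there is one other arc $b'$ to insert. Intersection numbers $h$ with a multicurve satisfy, respectively,
$$h_b+h_{b'}=\max(h_a+h_e,\,h_c+h_f),\qquad h_b+h_{b'}=2\max(h_a,h_c).\tag{2.2}$$

Flipping the stem of a loop $e$ gives an arc $f$, and two triangles that share both $e$ and $f$. We call them a *Möbius pair*. They form a Möbius band bounded by two distinct *outer arcs*. Flipping $f$ restores the loop. Flipping $e$ gives another Möbius pair with the same $f$ and the same outer arcs, and we again call the new arc $e$. These are the flips of a Möbius band with two marked boundary points; see [DP]. A triangle belongs to at most one Möbius pair.

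### List of notation

- *Heights* are positive numbers on arcs. Their *volume* is Lebesgue measure on their logarithms, modulo a common additive constant.
- $\operatorname{osc}h=\log(\max h/\min h)$.
- $\Lambda=d^{16}$, $z=\log 2\Lambda$, and $\zeta=2z/\pi^2$.
- $k(u)=\log\coth(|u|/2)$.
- $\rho=2k/\pi^2$. This is a probability density, and $\rho_l$ is its $l$-fold convolution.
- $Z(G)$ is the volume of the heights on the map $G$ that satisfy all triangle inequalities, and satisfy $h_e\le\Lambda h_s$ for every loop $e$ with stem $s$.

## 3. Rauzy Induction on Triangulations

**Definition 3.1 (Types and states).** A *type* is a triangulation, up to homeomorphism, with a marked corner in one triangle. The two sides of the corner are labelled left and right. This triangle is the *tip*, written $(a,b;c)$, where the *base* $c$ is opposite the marked corner.

A *state* is a type with heights satisfying $h_c=h_a+h_b$, and the strict triangle inequalities in every other triangle. It is *dead* if $a=b$, and *live* otherwise.

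The $d$ heights other than $h_c$ are the *coordinates* of the state. Let $|h|$ be their sum and $\Pi(h)$ their product. Volume in these coordinates defines a $\sigma$-finite measure $\nu$ on states up to scaling.

A live state has two *moves*. Choose one side of the marked corner, say $b$, to be the *loser*; the other side is the *winner*. Flip $b$, merging the marked corner with its neighbour across $b$. The new arc is the new base, the winner keeps its label, and the other arcs keep their heights. On coordinates, this replaces $h_b$ by $h_a+h_b$. We give the move the probability
$$p=\frac{h_b}{h_a+h_b},\qquad\text{so that}\qquad \Pi(h')=\Pi(h)/p .\tag{3.1}$$
The measure $p\,d\nu$ on moves is called *flux*.

**Lemma 3.2.** *A move produces a state, and obeys (2.2). Almost every state is the endpoint of exactly one move, and the endpoint map sends flux to $\nu$.*

*Proof.* Suppose the triangle across $b$ has sides $b,e,f$, with $f$ meeting the marked corner. The new tip is $(a,f;b')$. The other new triangle has heights $h_a+h_b,\ h_e,\ h_a+h_f$. The triangle inequalities for $b,e,f$ imply those for this triangle. They also give $h_c-h_a>h_e-h_f$, and hence (2.2).

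Conversely, take a state with tip $(a,f;b')$. Let $c,e$ be the sides across its base, adjacent to $a,f$ respectively. The linear forms $h_c-h_a$ and $h_e-h_f$ are distinct, since these two triangles are not the whole surface. If the first is larger, flipping $b'$ and setting $h_b=h_c-h_a$ gives the unique predecessor, with winner $a$. If the second is larger, the winner is $f$.

If $b$ bounds a monogon, the new tip is $(a,c;b')$ and $h_{b'}=2h_c-h_b$. The winner is then recovered as the side of smaller height.

The last claim follows from $d\log(h_a+h_b)=p\,d\log h_b$ at fixed $h_a$. ∎

For $\alpha>\delta$, define the Poincaré series of a state $(\pi,h)$ by
$$F(\pi,h)=\sum|h'|^{-\alpha}.$$
The sum is over all finite sequences of moves, including the empty one, and $h'$ denotes the final heights. The possible sequences depend only on $\pi$, and they act on coordinates by non-negative matrices. So $F$ is homogeneous of degree $-\alpha$ and decreasing in each coordinate.

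**Lemma 3.3.** *The series $F$ converges.*

*Proof.* It suffices to treat one $h$ of each type, so we take even integers. These are the normal coordinates of a multicurve. By (2.2), all later heights are intersection numbers with that multicurve.

A later triangulation, as an isotopy class, therefore determines its heights, its base, and the preceding triangulation. Since $|h|$ strictly increases, distinct sequences of moves end at distinct triangulations.

Truncate arcs at the horocycle of length $1$. In any triangle, the truncated lengths satisfy $\ell(c)+1\le(\ell(a)+1)+(\ell(b)+1)$. By induction, each arc $e$ of a later triangulation $\Delta'$ has length $O(h'_e)$.

Write $\Delta'=\varphi\Delta_i$, with $\Delta_i$ in a fixed finite list. Each curve of $\Gamma$ is a concatenation of boundedly many arcs of $\Delta_i$ and horocyclic segments. Hence $\ell(\varphi\Gamma)=O(|h'|)$, and convergence follows from (2.1). ∎

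## 4. Closing Up the Induction

### 4.1. Passing Through a Möbius Band

A tip in a Möbius pair has three possible marked corners, giving the types $\mathsf I$, $\mathsf M$, $\mathsf D$ below. We call the outer arcs $b,c$, where $h_b<h_c$, and put $y=h_f$.

| type | tip | $h_e$ | range of $y$ | density in $y$ |
|---|---|---|---|---|
| $\mathsf I$ | $(b,e;f)$ | $y-h_b$ | $2y>h_c+h_b$ | $1/(y-h_b)$ |
| $\mathsf M$ | $(b,f;e)$ | $y+h_b$ | $2y>h_c-h_b$ | $1/y$ |
| $\mathsf D$ | $(e,f;c)$ | $h_c-y$ | $h_c-h_b<2y<h_c+h_b$ | $h_c/(y(h_c-y))$ |

The moves from these types are as follows.

- If $e$ loses in $\mathsf I$ or $\mathsf D$, the result has type $\mathsf M$, with the same $y$.
- If $f$ loses in $\mathsf M$, then $e$ becomes a loop whose stem has height $h_b+h_c$.
- If $f$ loses in $\mathsf D$, the result is dead. Every move to a dead state is of this kind.
- If $b$ loses in $\mathsf I$ or $\mathsf M$, we call the move an *exit*.

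These types therefore come in triples $\mathsf I_j\to\mathsf M_j\leftarrow\mathsf D_j$. The heights other than $h_e,h_f$ are the *outside heights*, and they are shared by a triple. The measure $\nu$ is their volume times the density in the table.

**Definition 4.1 (Truncation).** Let $\Omega$ be the set of live states that pass the following tests.

- Every loop $e$ with stem $s$ has $h_e\le\Lambda h_s$.
- In type $\mathsf I$, $\ y\le y_1:=\Lambda(h_c-h_b)+h_b$.
- In type $\mathsf M$, $\ y\le y_2:=\Lambda(h_c+h_b)-h_b$.

Let $\mu_j$ be volume on the outside heights of the $j$th triple, subject to $h_b<h_c$, the outside triangle inequalities, and the loop tests.

**Lemma 4.2.** *A move from $\Omega$ ends in $\Omega$ or is fatal, meaning that it ends in a dead state. The moves entering $\Omega$ from its complement are exactly the following, with all loop tests passed:*

(a) *moves $\mathsf I\to\mathsf M$ with $y_1<y\le y_2$;*

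(b) *exits from $\mathsf I$ with $y>y_1$, and exits from $\mathsf M$ with $y>y_2$.*

*Proof.* We follow the tests through a move between live states. A loop test is unchanged unless its stem loses. In that case the new state has type $\mathsf I$ with $h_s=h_c-h_b$, and the test becomes the equivalent test $y\le y_1$. When $f$ loses in $\mathsf M$, the test $y\le y_2$ becomes the equivalent loop test.

Flipping the base back shows that these are the only ways to create type $\mathsf I$ or a loop. It also shows that type $\mathsf M$ arises only from $\mathsf I$ or $\mathsf D$.

The move $\mathsf D\to\mathsf M$ creates a test that is automatically passed. The move $\mathsf I\to\mathsf M$ weakens a test, and an exit drops one. ∎

Put $u=\log(h_c/h_b)$. With respect to $\mu_j$, the fatal flux has density
$$\int_{(h_c-h_b)/2}^{(h_c+h_b)/2}\frac{dy}{h_c-y}=\log\frac{h_c+h_b}{h_c-h_b}=k(u).$$
The flux (a) has density $\log(y_2/y_1)$. The flux (b) has density
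$$\epsilon=\int_{y_1}^\infty\frac{h_b\,dy}{y(y-h_b)}+\int_{y_2}^\infty\frac{h_b\,dy}{y(y+h_b)}=\log\frac{y_1}{y_1-h_b}+\log\frac{y_2+h_b}{y_2}.$$
The identity on which the proof rests is
$$\log(y_2/y_1)+\epsilon=k(u).\tag{4.1}$$
So the flux into $\Omega$ equals the flux out of it, for each value of the outside heights. We write
$$D_j=\int k(u)\,d\mu_j,\qquad D=\sum_jD_j .$$

The next lemma is proved in Appendix A. Let $w(u)=u^{-1/2}$ for $u\le1$, and $w(u)=\exp(-u)$ for $u>1$.

**Lemma 4.3.** *We have $0<D_j<\infty$, and the following hold.*

1. $\int w(u)\,d\mu_j\le C\int_{u>1}\exp(-u)\,d\mu_j$.
2. $\int k(u)\,(\operatorname{osc})^2\,d\mu_j\le Cd^6D_j$, *where the oscillation is that of the outside heights.*
3. $\int_\Omega p_{\min}\,d\nu<\infty$, *where $p_{\min}$ is the smaller of the two move probabilities.*

For $u>0$ we have $\exp(-u)\le k$ and $k+k^2+k^3\le Cw$. We also have
$$\epsilon\le2\log\Big(1+\frac1{\Lambda(\exp u-1)}\Big)\le C\Lambda^{-1/2}w .$$
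Part 1 of the lemma therefore gives
$$\int(k^2+k^3)\,d\mu_j\le CD_j,\qquad \int\epsilon\,d\mu_j\le C\Lambda^{-1/2}\!\int_{u>1}\exp(-u)\,d\mu_j\le C\Lambda^{-1/2}D_j.\tag{4.2}$$

### 4.2. Construction of the Random Walk

A state of type $\mathsf D_j$ can move to type $\mathsf M_j$, so the fatal flux can supply (a) directly. To supply the small flux (b), we borrow from the moves $\mathsf I_j\to\mathsf M_j$ inside $\Omega$, whose flux is $y^{-1}dy\,d\mu_j$. Set aside the part
$$R_j=\eta_j\exp(-u)\,\mathbf 1_{u>1}\,\mathbf 1_{h_c<y<2h_c}\,\frac{dy}y\,d\mu_j,$$
with $\eta_j$ chosen so that its mass is $\int\epsilon\,d\mu_j$. By (4.2), $\eta_j\le C\Lambda^{-1/2}<1$.

The walk on $\Omega$ makes moves with the probabilities (3.1), except that the fatal moves and the parts $R_j$ are replaced by *jumps*.

- **(J1)** A fraction $1-\epsilon/k$ of each fatal move from $\mathsf D_j$ becomes a jump to $\mathsf M_j$. The outside heights are kept, and $y$ is replaced by a value $y'$ that is log-uniform in $(y_1,y_2)$.
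- **(J2)** The remaining fraction becomes a jump to the endpoint of a move sampled independently from $R_j$, normalized.
- **(J3)** Each move in $R_j$ becomes a jump to the endpoint of an exit sampled independently from the normalized flux (b) of the $j$th triple.

By (4.1), the jumps (J1) replace the inflow (a), the jumps (J3) replace the inflow (b), and the jumps (J2) replace the inflow from $R_j$. Lemmas 3.2 and 4.2 now show that $\nu|_\Omega$ is stationary.

For every jump from $(\pi,h)$ to $(\pi',h')$, one or two genuine moves lead from $(\pi,h)$ to a state $(\pi',h'')$ of the same type $\pi'$. Let $t$ be the least number with $th'\ge h''$ in all coordinates. The *cost* of the jump is
$$J=\log\big(\Pi(th')/\Pi(h)\big)\ge0 .$$

**Lemma 4.4.** *The jumps have total flux at most $2D$, and the integral of $J$ over them is at most $CD\log d$.*

*Proof.* The first claim holds because $\epsilon\le k$.

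For (J1) we have $y'>y$, so $t\le1$. Since $y'\le2\Lambda h_c$ and $y(h_c-y)\ge h_c(h_c-h_b)/4$,
$$J\le\log\frac{h_c\,y'}{(h_c-y)\,y}\le\log8\Lambda+k(u).$$
By (4.2), these jumps contribute at most $CD_j\log d$.

For a jump from $\sigma$ to $\sigma'$ of kind (J2) or (J3), we use the crude bound
$$J\le d\,(\operatorname{osc}\sigma+\operatorname{osc}\sigma'+\log4).$$
Each of $\sigma,\sigma'$ is sampled from outside heights whose law is dominated by $k\,d\mu_j$ and has mass at most $C\Lambda^{-1/2}D_j$.

Given those outside heights, the inner heights are at least $(h_c-h_b)/2$, and the mean of $\log^+(y/h_c)$ is at most $\log\Lambda+C$. An exit raises the oscillation by at most $\log 2$. So the conditional mean oscillation exceeds the outside oscillation by at most $k+\log\Lambda+C$.

By Cauchy–Schwarz, Lemma 4.3(2) and (4.2), these jumps contribute at most $Cd\cdot\Lambda^{-1/4}d^3D_j=CD_j$. ∎

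Let $r(\sigma)$ be the probability of jumping from $\sigma$.

**Lemma 4.5.** *The shift on two-sided stationary trajectories of the walk is conservative.*

*Proof.* The function $p_{\min}+r$ is integrable, so its sums along trajectories converge almost everywhere on the dissipative part.

Suppose such a sum converges. By the conditional Borel–Cantelli lemma, almost surely there is a time after which no jump occurs and the side of larger height always loses. From then on, the winner's height is non-increasing and bounded away from zero. Thus $|h|$ grows at most linearly in time, and $\sum p_{\min}$ dominates a multiple of the harmonic series. This is a contradiction. ∎

### 4.3. Bounding the Entropy Gap

Call a state a *cherry* if both sides of its marked corner bound monogons. No jump starts at a cherry. If $p_1,p_2$ are the two move probabilities, put
$$T=\int_{\text{cherries in }\Omega}\big(-p_1\log p_1-p_2\log p_2\big)\,d\nu .$$
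This is finite and positive; it is evaluated in Section 5.1.

**Theorem 4.6.** *We have $d-\delta\le C\,d\log d\cdot D/T$.*

*Proof.* We may assume $\delta<d$. Take $\delta<\alpha<d$ and put $\theta=\alpha/d$. The function
$$\Psi=\log F+\theta\log\Pi$$
is finite and invariant under scaling.

For a move from $\sigma$ to $\sigma'$, with heights not rescaled, put $q=F(\sigma')/F(\sigma)$. The two values of $q$ at $\sigma$ have sum at most $1$. By (3.1),
$$\Psi(\sigma')-\Psi(\sigma)=\log(q/p)-(1-\theta)\log(1/p).$$
For a jump, monotonicity gives $F(\pi',th')\le F(\pi',h'')\le F(\pi,h)$. Hence $\Psi(\sigma')-\Psi(\sigma)\le J$.

Along a trajectory $(\sigma_i)$, let $X_i$ be the product of $q/p$ over the moves among the first $i$ steps, multiplied by $\exp(-\sum_{l<i}r(\sigma_l))$. The conditional mean of each new factor is at most $(1+r)\exp(-r)\le1$. So $X_i$ is a non-negative supermartingale, and is almost surely bounded.

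Consider the integrable function of a step
$$\xi=(1-\theta)\log(1/p)\,\mathbf 1_{\text{cherry}}-r-J\,\mathbf 1_{\text{jump}} .$$
The bounds on the increments of $\Psi$ give
$$\Psi(\sigma_i)\le\Psi(\sigma_0)+\log X_i-\sum_{l<i}\xi_l .$$

Suppose $\int\xi>0$. By Lemma 4.5 and Hopf's ratio ergodic theorem [Aa], the sums of $\xi$ then tend to $+\infty$ on a set of positive measure. On that set $\Psi(\sigma_i)\to-\infty$, contradicting recurrence. Thus $\int\xi\le0$, and Lemma 4.4 gives $(1-\theta)T\le CD\log d$. Now let $\alpha$ decrease to $\delta$. ∎

## 5. Estimating the Flux

### 5.1. Volumes as Weights of Labelled Maps

Put a real label $x_v$ on each vertex of a map $G$, modulo a common translation, and define
$$W_G(x)=\zeta^{\#\text{loops}}\prod_{\text{non-loop edges }vv'}\rho(x_v-x_{v'}),\qquad Y(G)=\int W_G(x)\,dx .$$
The following lemma is proved in Appendix A.

**Lemma 5.1.** *If $G$ has $V$ trivalent vertices, then $Z(G)=(\pi^2/2)^V\,Y(G)<\infty$. Attaching a new leaf to the midpoint of an edge does not increase $Y$.*

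Let $\mathcal Y_{g,m}$ be the sum of $Y$ over all maps of rank $g$ with $m$ leaves, and let $\mathcal Y^-_{g,m}$ be the sum over the non-orientable ones.

**Lemma 5.2.** *We have $D/T\le C\,\mathcal Y_{g-1,m}/\mathcal Y^-_{g,m}$.*

*Proof.* Letting $f$ lose in $\mathsf M_j$ produces a map $G$ with a chosen loop and one of two left–right labellings. Each such object arises from two indices $j$, one for each ordering of the outer arcs. Integrating out the height of the loop gives $z$, and integrating out its stem gives $k(u)$. Hence
$$D=\frac2z\sum_GZ(G)\cdot\#\text{loops}(G).$$
Deleting the loop and its stem leaves a map of rank $g-1$ with a chosen side of an edge. There are at most $Cm$ such sides. Lemma 5.1 therefore gives
$$D\le Cm(\pi^2/2)^V\,\mathcal Y_{g-1,m}.$$

Collapsing a cherry gives a non-orientable map with $m-1$ leaves, one of which is chosen and locally oriented. The shape of the tip contributes
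$$\int_0^1\frac{-p\log p-(1-p)\log(1-p)}{p(1-p)}\,dp=\frac{\pi^2}3 .$$
So $T=\frac{2\pi^2}3(m-1)(\pi^2/2)^{V-1}\mathcal Y^-_{g,m-1}$. Finally, deleting a leaf and applying Lemma 5.1 gives $m\mathcal Y^-_{g,m}\le Cm\mathcal Y^-_{g,m-1}$. ∎

We now drop $m$ from the notation and put $\lambda=\sqrt{m/g}$. Since $\zeta\le C\log n$, our hypothesis ensures that $\lambda$ is large and that $\zeta\le\lambda^{1/4}$.

**Theorem 5.3.** *We have $\mathcal Y^-_g\ge C^{-1}m\sqrt\lambda\ \mathcal Y_{g-1}$.*

### 5.2. Schemes and Forests

Deleting leaves repeatedly from a map of positive rank leaves its *core*. Suppose the core has $K$ vertices of degree two. The map is recovered by choosing a side at each of them and planting binary trees with $m$ leaves in total. By the ballot formula, there are $K\beta_K$ ways to do this, where
$$\beta_K=2^K\frac{(2m-K-1)!}{m!\,(m-K)!},\qquad \frac{\beta_{K+1}}{\beta_K}=1-\frac{K-1}{2m-K-1}.$$
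It follows that
$$\beta_K\le C\beta_1\exp(-K^2/4m),\qquad \beta_K\ge\beta_1\exp(-K^2/m)\quad\text{if }K\le m/2.\tag{5.1}$$
The planted trees integrate to $1$ in $Y$.

For $g\ge2$, erasing the vertices of degree two gives a trivalent *scheme*, with $2g-2$ vertices and $3g-3$ edges. If its edges come from paths of lengths $l_i$, then $K=\sum(l_i-1)$, and the $i$th edge contributes $\rho_{l_i}$ to $Y$. For a loop of length one, $\rho_1(0)$ is read as $\zeta$. The local central limit theorem gives
$$\rho_l\le Cl^{-1/2}\quad(l\ge2),\qquad \rho_l(u)\ge C^{-1}l^{-1/2}\quad(|u|\le2\sqrt l).\tag{5.2}$$

Counting pairings of half-edges shows that there are at most $(Cg)^g$ schemes. There are at least $(g/C)^g$ non-orientable ones, for the following reason. Any two sides of distinct edges can be joined by a new edge, twisted so that one face remains, and the result is non-orientable. In rank $j$ this gives at least $j^2/C$ choices, and each result arises at most $3j$ times.

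Let $\tau(G)$ be the number of spanning trees of $G$, and put $Q=\beta_1g^g\lambda^{5g/2-2}$.

**Lemma 5.4.** *Let $g\ge2$. Then $\mathcal Y^-_g\ge C^{-g}Q$. Moreover, for $a\in\{0,\tfrac14\}$,*
$$\sum_{G\text{ of rank }g}Y(G)\,\exp(K/\lambda)\,\big(\lambda^g/\tau(G)\big)^a\le C^gQ .$$

*Proof.* For the lower bound, take all $l_i\in[\lambda,2\lambda]$, and keep the labels of the scheme within $\sqrt\lambda$ of one of them. By (5.2), $Y\ge C^{-g}\lambda^{-g/2}$. By (5.1), $K\beta_K\ge C^{-g}\lambda\beta_1$. There are at least $(g/C)^g\lambda^{3g-3}$ choices of scheme and lengths, which gives the claim.

For the upper bound, fix a spanning tree of the scheme. Order the vertices so that each, after the first, has its tree parent earlier. Integrate the labels in reverse order. Each integration involves one tree edge and at most two other edges. Using (5.2) for lengths at least two, and Hölder's inequality with $\rho\in L^1\cap L^3$ for length one, we get
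$$Y\le C^g\,\zeta^{\#\text{loops}(G)}\prod_{i\notin\text{tree}}l_i^{-1/2}.$$
We also have $\tau\ge\prod_{i\notin\text{tree}}l_i$. Since $m=g\lambda^2$, (5.1) gives
$$K\beta_K\exp(K/\lambda)\le C^g\lambda\beta_1\exp(-K/\lambda).$$

The sum over lengths now factors. Each of the $2g-3$ tree edges contributes at most $C\lambda$. Each of the other $g$ edges contributes at most
$$\lambda^a\Big(\zeta+\sum_{l\ge1}l^{-1/2-a}\exp(-(l-1)/\lambda)\Big)\le C\sqrt\lambda .$$
Summing over schemes completes the proof. ∎

### 5.3. Adding a Crosscap

Lemma 5.4 loses a factor $C^g$, so it cannot compare consecutive ranks directly when $g$ is large. We use it instead to show that many labels are close to each other. Put
$$S(x)=\sum\rho(x_v-x_{v'}),$$
summed over pairs of distinct trivalent vertices. Let $\mathbb P_g$ be the probability measure on labelled maps of rank $g$ with density $W_G/\mathcal Y_g$.

**Lemma 5.5.** *For $g\ge2$ we have $\mathbb E_g[S]\ge C^{-1}m^2\lambda^{-1/2}$.*

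*Proof.* By Lemma 5.4 with $a=1/4$ and Markov's inequality, there is a universal $A_0$ with
$$\mathbb P_g\big(\tau\le(\lambda/A_0)^g\big)\le1/4 .$$

Let $s=\eta m^2\lambda^{-1/2}$, for a small universal $\eta$ to be chosen. We may assume $\zeta m\le s$.

Cutting the $g$ edges outside a spanning tree of $G$ gives a plane tree with $m+2g$ leaves and the same trivalent vertices. By the Catalan formula there are at most $16^g\beta_1/m$ such trees, and on each of them $W$ is a probability density.

The map is recovered by gluing $g$ unordered pairs of leaves, each in one of two ways. If $S\le s$, the total weight of all these gluings is at most $(C(s+\zeta m))^g/g!$. Each map is obtained $\tau(G)$ times. Hence
$$\mathbb P_g\big(S\le s,\ \tau>(\lambda/A_0)^g\big)\le\frac{C^g}{Q}\Big(\frac{A_0}\lambda\Big)^g\frac{\beta_1}m\,\frac{s^g}{g!}\le(CA_0\eta)^g,$$
where we used $m=g\lambda^2$. For small $\eta$ this is at most $1/4$. So $S>s$ with probability at least $1/2$. ∎

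**Lemma 5.6.** *Let $v\ne v'$ be trivalent vertices of $G$, lying on distinct non-loop edges $e$ and $e'$ respectively. Let $G'$ be obtained by joining the midpoints of $e$ and $e'$. Then*
$$Y(G')\ge C^{-1}\int\rho(x_v-x_{v'})\,W_G(x)\,dx .$$

*Proof.* We have
$$C^{-1}\exp(-|u|)\le\rho(u)\le C\exp(-|u|)\big(1+\log^+(1/|u|)\big).$$
The integrand on the right has at most seven factors $\rho(u)$ involving $v$ or $v'$. Replace each by $\exp(-|u|)$, and call the result $E(x)$.

Fix the other labels and let $(x_v,x_{v'})$ range over a unit square. There $E$ varies by a bounded factor, and the logarithms have bounded seventh moments. So the integral on the right is at most $C\int E$.

In $Y(G')$, restrict the two new labels to lie within $1$ of $x_v$ and $x_{v'}$ respectively. This gives $Y(G')\ge C^{-1}\int E$. ∎

*Proof of Theorem 5.3.* In rank zero we have $\mathcal Y_0\le\beta_1/m$. In rank one the core is a one-sided cycle, and
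$$\mathcal Y_1=\mathcal Y_1^-=\tfrac14\sum_K\beta_K\,\rho_K(0).$$
By (5.1) and (5.2), this is within a universal factor of $\beta_1m^{1/4}$. Lemma 5.4 gives $\mathcal Y_2^-\ge C^{-1}\beta_1m^{3/2}$. This settles $g=1$ and $g=2$.

Let $g\ge3$. In a map of rank $g-1$, every pair of trivalent vertices admits edges $e,e'$ as in Lemma 5.6, because two loops cannot share a stem. Each pair of edges serves boundedly many pairs of vertices. Twist the new edge so that one face remains. The result is a non-orientable map of rank $g$, and the new edge is one of the $K+3g-3$ edges of its core.

Lemma 5.6 and Lemma 5.5, applied in rank $g-1$, give
$$\sum_{G'\text{ non-orientable}}Y(G')\,(K+3g-3)\ \ge\ C^{-1}m^2\lambda^{-1/2}\,\mathcal Y_{g-1}.$$
By Lemma 5.4 with $a=0$ and Jensen's inequality, the left side is at most $Cg\lambda\,\mathcal Y_g^-$. Since $m^2\lambda^{-1/2}/(g\lambda)=m\sqrt\lambda$, the theorem follows. ∎

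### 5.4. Proof of Theorem 1.1

Combining Theorem 4.6, Lemma 5.2 and Theorem 5.3 gives
$$d-\delta\le\frac{C\,d\log d}{m\sqrt\lambda}\le C\Big(\frac gn\Big)^{1/4}\log n .$$
Together with Proposition 2.1, this proves Theorem 1.1, Theorem 1.2 and Corollary 1.3. ∎

## Appendix A. Volumes of Spaces of Heights

### A.1. Tail Estimates

Consider the heights defining $Z(G)$, for a connected map with at most $d+1$ edges. We claim that
$$\operatorname{vol}\{t\le\operatorname{osc}h\le t+1\}\le\exp(-t/2d)\qquad(t\ge d^3).\tag{A.1}$$

Among the sorted logarithms of the heights there is a gap of size at least $t/d$. By connectedness, some triangle has sides both above and below this gap. The loop tests show that this triangle has no loop. By the triangle inequalities, two distinct sides lie above the gap, and their logarithms differ by at most $\exp(-t/d)$. The volume is therefore at most
$$2(d+1)^2(2t+2)^d\exp(-t/d),$$
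which gives (A.1).

*Proof of Lemma 4.3(2).* The measure $z\,k\,d\mu_j$ is the image of the volume defining $Z(G)$, restricted to $h_b<h_c$. Here $G$ is the map obtained by letting $f$ lose in $\mathsf M_j$. This measure is finite by (A.1). It has mass at least $C^{-d}$, since heights in $(1,2)$ satisfy all the triangle inequalities and loop tests. Splitting the integral at $\operatorname{osc}=d^3$ and applying (A.1) proves the bound, and also shows $0<D_j<\infty$. ∎

*Proof of Lemma 4.3(3).* Apply the same gap argument to a state in $\Omega$. If the tip straddles the gap, then $p_{\min}\le\exp(-t/d)$.

Otherwise another triangle straddles it, and two of its sides have logarithms within $\exp(-t/d)$. These are not the base and a side of the tip, since then the tip would also straddle the gap. So one coordinate is confined, given the others, to a logarithmic interval of length $2\exp(-t/d)$.

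In both cases, the integral over $t\le\operatorname{osc}\le t+1$ is at most a polynomial in $t$ times $\exp(-t/d)$. This is summable. ∎

### A.2. The Mellin Transform of a Triangle

For imaginary $s_1,s_2,s_3$ with sum zero, we claim that
$$\int_{\text{triangles}}h_1^{s_1}h_2^{s_2}h_3^{s_3}\,d\operatorname{vol}=\frac4\pi\prod_i\Gamma(s_i)\sin\frac{\pi s_i}2 .\tag{A.2}$$

Normalize $h_1+h_2+h_3=1$, so that volume is $dh_1dh_2/(h_1h_2h_3)$. The left side is then holomorphic for $\operatorname{Re}s_i>-1$. For $\operatorname{Re}s_i>0$, it is the integral over the whole simplex minus three corner integrals.

The simplex gives $\prod\Gamma(s_i)/\Gamma(\sum s_i)$, whose continuation vanishes on $\sum s_i=0$. The corner $h_3>h_1+h_2$ gives
$$B(s_1,s_2)\int_0^{1/2}t^{s_1+s_2-1}(1-t)^{s_3-1}\,dt .$$
On $\sum s_i=0$, this continues to $B(s_1,s_2)/(s_1+s_2)=\pi^{-1}\sin(\pi s_3)\prod\Gamma(s_i)$. The identity $\sum\sin\pi s_i=-4\prod\sin(\pi s_i/2)$ now proves (A.2).

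Triangle shapes thus have total volume $\pi^2/2$. After normalization, their characteristic function is $\prod\phi(t_i)$, where $\phi(t)=\frac2\pi\Gamma(it)\sin(i\pi t/2)$. Integrating out $h_3$ shows that $\log(h_1/h_2)$ has density $\rho$. Hence
$$\hat\rho(t)=\phi(t)\phi(-t)=\frac{2\tanh(\pi t/2)}{\pi t}>0 .$$

*Proof of Lemma 5.1.* A loop integrates out to $z=(\pi^2/2)\zeta$, so we may replace loops by leaves.

Cut the edges $e_1,\dots,e_r$ outside a spanning tree, and give the triangles independent random shapes. These determine heights on the cut graph, up to scale. Let $\xi_i$ be the logarithm of the ratio of the heights on the two copies of $e_i$.

Extend $(t_1,\dots,t_r)$ to a circulation $(t_e)$ on $G$. By (A.2), the two ends of an edge $e$ contribute $\phi(t_e)\phi(-t_e)$ to the characteristic function of $\xi$. That function is therefore $\prod_e\hat\rho(t_e)$. This is also the characteristic function of the signed sums, around the fundamental cycles, of independent variables of density $\rho$ on the edges.

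Equating the two densities gives, for almost every $s\in\mathbb R^r$,
$$Z(G;s)=(\pi^2/2)^V\,Y(G;s).\tag{A.3}$$
Here $Z(G;s)$ is the volume of heights with logarithmic mismatch $s_i$ across $e_i$. The integral $Y(G;s)$ is $Y(G)$ with the argument of $\rho$ on $e_i$ shifted by $s_i$.

The left side is continuous in $s$, because the gap argument of Section A.1 bounds its tails locally uniformly. The right side is continuous by the ordered integration in Lemma 5.4 and the continuity of translation in $L^1\cap L^3$. So (A.3) holds everywhere, and $s=0$ gives the first claim.

For the second claim, attaching a leaf to a bridge leaves $Y$ unchanged. Attaching one to a loop replaces $\zeta$ by the smaller number $\rho_2(0)$. Any other edge may be taken as $e_1$, and the new weight is $\int Y(G;s_1,0,\dots,0)\,\rho(s_1)\,ds_1$. The function $Y(G;\cdot)$ has non-negative Fourier transform, so it is largest at $0$. ∎

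*Proof of Lemma 4.3(1).* Let $\Phi(u)$ be the density of $u$ under $\mu_j$. Delete the Möbius pair, and join $b$ and $c$ into a single edge.

If this edge is a bridge, then $\Phi$ is constant, as one sees by rescaling one side. If it is a loop, then $\Phi$ is a multiple of $\rho$. Otherwise take it as $e_1$; then (A.3) shows that $\Phi$ is a positive mixture of translates of $\rho$.

It therefore suffices to prove that, uniformly in $x$,
$$\int_0^1u^{-1/2}\rho(u-x)\,du\le C\int_1^2\rho(u-x)\,du .$$
For $|x|\le3$, the left side is bounded by Hölder's inequality and the right side is bounded below. For $|x|>3$, the function $\rho(u-x)$ varies by a bounded factor on $[0,2]$. ∎
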